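\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Velocity Law and Depinning Threshold for Discrete Soliton Ratchets in the sine-Gordon Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kink ratchet of the damped discrete sine-Gordon equation with a biharmonic force is reduced, for large coupling $\kappa$ and small amplitude $\epsilon$, to a first-order equation for one collective coordinate. No {\it ansatz} is assumed. After a transient, the remainder is proved to be $O(\epsilon^4+e^{-\pi^2\sqrt\kappa})$ for all times, which is small enough to resolve the competition between the ratchet drift and the exponentially weak pinning. The average velocity exists, does not depend on the initial kink, and obeys a square-root law. At fixed frequency the depinning amplitude is proportional to the cube root of the Peierls-Nabarro force, that is, to $\kappa^{1/3}e^{-\pi^2\sqrt\kappa/3}$, and its prefactor is determined. The law also gives the intervals of the phase difference in which transport stops. At low frequencies it locates the non-transporting windows beyond the threshold and shows that their number can be arbitrarily large.
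\end{abstract}

\maketitle

\section{Introduction}

A soliton ratchet is a spatially extended system in which a force of zero mean makes a localized excitation drift~\cite{Marchesoni,SQ}. The drift requires that the symmetries which exchange the two directions of motion be broken, either in the potential or in the time dependence of the force~\cite{SZ,Flach}.

Josephson devices provide the main realizations. Fluxons have been rectified by asymmetric potentials in long junctions and in arrays~\cite{Carapella,Trias}, and by two-frequency microwaves in an annular junction~\cite{Ustinov}.

For continuous systems the usual description is a collective coordinates (CC) theory for the center and the width of the kink~\cite{MM}. With a biharmonic force of amplitude $\epsilon$ it yields a velocity proportional to $\epsilon^3$ and sinusoidal in the phase difference, a form that is in fact imposed by symmetry~\cite{QCA}. Reductions of this type continue to be developed for driven kinks~\cite{Gatlik,Rothos}.

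On a lattice the kink must also overcome the Peierls-Nabarro (PN) barrier. Simulations show a depinning threshold, intervals of zero velocity, chaotic diffusion, and a return to non-transporting motion above the threshold~\cite{ZS,Cuevas,Zolotaryuk}. Zolotaryuk and Salerno~\cite{ZS} discussed the symmetries of the problem with a point-particle equation. S\'anchez-Rey, Quintero, Cuevas-Maraver and Alejo~\cite{SQCA} derived two CC equations whose numerical solutions reproduce these features qualitatively. However, their {\it ansatz} has no error estimate, and neither the threshold nor the lattice velocity is obtained analytically. The basic difficulty is that the PN force is exponentially small in $\sqrt\kappa$, where $\kappa$ is the coupling, whereas a continuum profile already has an error of order $1/\kappa$. The aim of this paper is to prove a reduction that is accurate on the exponentially small scale, and to extract from it the velocity, the threshold and the non-transporting windows. To our knowledge, no such results were previously available for the lattice equation.

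The paper is organized as follows. Section II introduces the model and states the reduced equation. Section III derives the velocity law and studies its dependence on the parameters. Section IV contains the conclusions. The reduction is proved in Appendices A and B, and the ratchet coefficient is calculated in Appendix C.

\section{Model and collective coordinate theory}

We consider the discrete sine-Gordon (sG) system
\be
\ddot\phi_n-\kappa\Delta_d\phi_n+\sin\phi_n=-\alpha\dot\phi_n+\epsilon f(t),\qquad
f(t)=\cos\omega t+\cos(2\omega t+\varphi),\qquad n\in\mathbb Z,
\label{sG}
\ee
where $\Delta_d\phi_n=\phi_{n+1}+\phi_{n-1}-2\phi_n$. This is the equation simulated in Ref.~\cite{SQCA}, taken here on the infinite chain. The period is $T=2\pi/\omega$, and $\langle\cdot\rangle$ denotes a time average. We fix $\alpha>0$ and $\Omega>0$, and let $0<\omega\le\Omega$. Unless otherwise stated, constants, including those in $O(\cdot)$, depend only on $\alpha$ and $\Omega$.

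Let $h=\kappa^{-1/2}$ be the lattice spacing, $\Delta_h=\kappa\Delta_d$, and $(Du)_n=(u_{n+1}-u_n)/h$. We use the bilinear form and the norms
\be
(u,w)=h\sum_n u_nw_n,\qquad \|u\|^2=h\sum_n|u_n|^2,\qquad \|u\|_1^2=\|u\|^2+\|Du\|^2 ,
\ee
which satisfy $\sup_n|u_n|\le\|u\|_1$. The continuum kink is $K(x)=4\arctan e^x$, and $K_X$ is the sequence $K(nh-X)$.

Far from the kink the field follows the small $T$-periodic solution $b(t)$ of $\ddot b+\alpha\dot b+\sin b=\epsilon f$. Since the Green function of $\partial_t^2+\alpha\partial_t+1$ is integrable, a contraction argument gives this solution uniformly in $\omega$, with $b=\epsilon b_1+\epsilon^3b_3+O(\epsilon^5)$. We study the solutions of Eq.~(\ref{sG}) for which
\be
\|\phi(0)-b(0)-K_{X_0}\|_1+\|\dot\phi(0)-\dot b(0)\|\le r_0
\label{init}
\ee
for some real $X_0$.

The strength of the pinning is measured by the PN force $F_0$ and the associated velocity $v_0$,
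\be
F_0=\frac{\Theta}{\pi}\,\kappa\,e^{-\pi^2/\bar h},\qquad v_0=\frac{\pi F_0}{4\alpha},\qquad \bar h=2\operatorname{arcsinh}\frac h2 ,
\label{F0}
\ee
where $\Theta=1118.8277\ldots$ is Lazutkin's constant for the standard map~\cite{Gelfreich}. The error will be measured by
\be
\E=\epsilon^4+e^{-\pi^2\sqrt\kappa}.
\ee
Since $\pi^2/\bar h=\pi^2/h+O(h)$, we have $\E=O(\epsilon^4+h^2v_0)$.

\medskip\noindent{\bf Theorem 1.} {\it There are positive $\kappa_0$, $\epsilon_0$, $r_0$ and $\nu$ such that, for $\kappa\ge\kappa_0$ and $0\le\epsilon\le\epsilon_0$, every solution satisfying (\ref{init}) has a center $X(t)$, $t\ge0$, with the following properties.

(i) The kink persists: $\|\phi-b-K_{X(t)}\|_1=O(h^2+\epsilon+r_0e^{-\nu t})$.

(ii) The center obeys
\be
\dot X=\epsilon g_1(t)+\epsilon^3g_3(t)\pm v_0\sin\frac{2\pi X}{h}+O(\E+e^{-\nu t}).
\label{CC}
\ee
The sign and the uniformly bounded trigonometric polynomials $g_1,g_3$ depend neither on $\epsilon$ nor on the solution. Moreover,
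\be
\langle g_1\rangle=0,\qquad g_1=g_1^0+O(h^2),\qquad
\langle g_3\rangle=\re(\Gamma_he^{i\varphi}),\qquad \Gamma_h=\Gamma(\alpha,\omega)+O(h^2),
\label{coef}
\ee
where $g_1^0$ is the periodic solution of $\dot g_1^0+\alpha g_1^0=-\pi f/4$, the number $\Gamma_h$ does not depend on $\varphi$, and $\Gamma$ is given by Eq.~(\ref{Gamma}).

(iii) The limit $\langle v\rangle=\lim_{t\to\infty}X(t)/t$ exists and is the same for all these solutions. For every $k\in\mathbb N$, $|X(kT)-X(0)-\langle v\rangle kT|\le1$.}
\medskip

The sign in Eq.~(\ref{CC}) only decides which of the two static kinks is stable, and will play no role. Part (iii) excludes diffusive transport and the coexistence of different velocities in this regime, however small the fixed damping is.

The proof has two steps. First we construct a deformed kink whose position can be continued to complex values. Analytic functions of period $h$ are exponentially close to their means, so all corrections of algebraic size turn out to be independent of the position. Then we show that the true solutions are attracted to this family. The tools are borrowed: analytic continuation is the usual route to exponentially small bounds~\cite{FS}, the approximate manifold follows the approach of Carr and Pego~\cite{CP}, and part (iii) uses a cone condition as in the theory of inertial manifolds~\cite{MPS}. The size of the static barrier is taken from Gelfreich's theorem~\cite{Gelfreich}. The link between that barrier and the standard map is known~\cite{FK}.

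The coefficient $\Gamma$ contains the response of all the phonons. It is real-analytic in $\omega\in\mathbb R$, and Appendix C gives
\be
\Gamma(\alpha,0)=\frac{3\pi}{16\alpha}\Big(\frac{\pi^2}{32\alpha^2}-a\Big),\qquad
a=\frac{\pi^4-3\pi^2+12-42\zeta(3)}{192}\approx0.153 .
\label{G0}
\ee
This vanishes only at $\alpha_*=\pi/\sqrt{32a}\approx1.42$. Hence, for $\alpha\ne\alpha_*$, the zeros of $\Gamma$ as a function of $\omega$ are isolated, and away from them
\be
c=\re(\Gamma e^{i\varphi})
\ee
vanishes for just two phases. The hypothesis $c\ne0$ used below is therefore generic.

Both coefficients differ from those of the two-CC theory. The continuum equations of Ref.~\cite{SQCA} give, for a constant force $F$, the relations $\alpha v=-\pi lF/4$ and $l^2=1-v^2$ for the width $l$. They amount to setting $a=0$. At $l=1$ and large $\kappa$, the pinning term of that paper has amplitude $2\pi^3(4+\pi^2/3)\kappa e^{-\pi^2\sqrt\kappa}\approx452\,\kappa e^{-\pi^2\sqrt\kappa}$. The corresponding amplitude here is $\alpha v_0\approx280\,\kappa e^{-\pi^2\sqrt\kappa}$.

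\section{Analytical study}

In this section we calculate $\langle v\rangle$. Put $q=2\pi/h$ and $\bar v=\epsilon^3\langle g_3\rangle$. Let $\xi(t)$ be the zero-mean primitive of $\epsilon g_1+\epsilon^3g_3-\bar v$, which is the oscillating part of the motion, and define
\be
J=\langle e^{iq\xi}\rangle,\qquad \V(p,A)=\operatorname{sgn}(p)\sqrt{(p^2-A^2)_+}\,,
\ee
with $x_+=\max(x,0)$.

\medskip\noindent{\bf Theorem 2.} {\it Under the hypotheses of Theorem 1, with $\kappa_0$ large enough and $F_0^{1/2}\le\omega\le\Omega$,
\be
\langle v\rangle=\V\Big(\epsilon^3\re(\Gamma_he^{i\varphi})+O(\E),\ v_0|J|\Big).
\label{law}
\ee}

\noindent{\it Proof.} Let $Y=X-\xi$, shifted by $h/2$ if the sign in Eq.~(\ref{CC}) is negative. For large $t$,
\[
\dot Y=\bar v+v_0\im(e^{iqY}e^{iq\xi})+O(\E).
\]
The function $B(t)=\int_0^t(e^{iq\xi}-J)\,dt'$ is periodic and $|B|\le2T$. Set $Z=Y-v_0\im(e^{iqY}B)$ and $\varsigma=qv_0T$. Then $\varsigma=O(F_0^{1/2}/h)$, $q|Z-Y|\le2\varsigma$, and
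\[
\dot Z=\bar v+v_0|J|\sin(qZ+\arg J)+O(\E+\varsigma v_0+\varsigma\epsilon^3).
\]
We have $\varsigma\epsilon^3\le\epsilon^4+\varsigma^4$, and both $\varsigma v_0$ and $\varsigma^4$ are $O(e^{-\pi^2/h})$. The remainder is thus bounded by $M\E$ for a constant $M$.

Direct integration shows that the solutions of Adler's equation~\cite{Adler}, $\dot Z=p+A\sin(qZ+{\rm const})$, have mean velocity $\V(p,A)$. Since $X-Z$ is bounded, the comparison principle places $\langle v\rangle$ between $\V(\bar v-M\E,v_0|J|)$ and $\V(\bar v+M\E,v_0|J|)$. Continuity of $\V$ gives Eq.~(\ref{law}). \hfill$\square$
\medskip

The error in Eq.~(\ref{law}) lies inside the argument of $\V$, so the formula can certify that the velocity is exactly zero. The factor $J$ is the analogue of the Bessel function that controls Shapiro steps~\cite{Shapiro}.

The first application is the depinning threshold. For $c\neq0$, define
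\be
\epsilon_*=\Big(\frac{v_0}{|c|}\Big)^{1/3}=\Big(\frac{\Theta\kappa}{4\alpha|c|}\Big)^{1/3}e^{-\pi^2/(3\bar h)} .
\label{thr}
\ee

\noindent{\bf Corollary 1.} {\it Fix $\alpha$, $\omega$ and $\varphi$ with $c\ne0$. There are $M,\epsilon_1>0$, depending on these parameters, such that for all large $\kappa$
\be
\langle v\rangle=0\quad\hbox{if }\ \epsilon\le(1-M/\kappa)\epsilon_*,\qquad
c\langle v\rangle>0\quad\hbox{if }\ (1+M/\kappa)\epsilon_*\le\epsilon\le\epsilon_1 .
\ee
If $\epsilon/\epsilon_*$ is kept fixed, then $\langle v\rangle/(c\epsilon_*^3)\to\sqrt{[(\epsilon/\epsilon_*)^6-1]_+}$ as $\kappa\to\infty$.}

\medskip\noindent{\it Proof.} The first argument of $\V$ is $c\epsilon^3[1+O(h^2+\epsilon)]+O(h^2\epsilon_*^3)$. The second is $|c|\epsilon_*^3|J|$, where $|J|\le1$ and $J=1+O(\epsilon/h)$. For $\epsilon\le2\epsilon_*$, both $\epsilon$ and $\epsilon/h$ are exponentially small, and comparison of the two arguments gives the claims. For $2\epsilon_*\le\epsilon\le\epsilon_1$ with $\epsilon_1$ small, the first argument has the sign of $c$ and modulus at least $|c|\epsilon^3/2\ge4v_0$. The limit follows from the same expressions. \hfill$\square$
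\medskip

The threshold therefore exceeds the PN force by an exponentially large factor, of order $F_0^{-2/3}$. The reason is that the linear response averages to zero, and only the cubic drift is available to carry the kink over the barrier.

The dependence on the phase difference follows from the same estimates. Fix $\alpha$ and $\omega$ with $\Gamma\ne0$, and take $|\Gamma|\epsilon^3=\tau v_0$ with $\tau>1$ fixed. Then, uniformly in $\varphi$,
\be
\langle v\rangle=v_0\,\V\big(\tau\cos(\varphi+\arg\Gamma)+O(1/\kappa),\ 1+O(1/\kappa)\big).
\ee
Each zero of the continuum sinusoid opens into an interval without transport. Its length is $2\arcsin(1/\tau)$, and its ends are located to within $O(1/\kappa)$. Such intervals were observed in Refs.~\cite{ZS,SQCA}.

We now turn to the non-transporting states beyond the threshold~\cite{Cuevas}, called rotating states in Ref.~\cite{SQCA}. By Corollary 1, at fixed frequency and large $\kappa$ they are absent for $(1+M/\kappa)\epsilon_*\le\epsilon\le\epsilon_1$. They appear when the frequency is so low that the kink swings over several sites while the drift is still comparable with $v_0$. We take $\varphi=0$, as in the phase diagram of Ref.~\cite{SQCA}, and introduce the generalized Bessel function
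\be
\J(s)=\frac1{2\pi}\int_0^{2\pi}\cos\big[s(\sin\theta+\tfrac12\sin2\theta)\big]\,d\theta .
\ee

\noindent{\bf Corollary 2.} {\it Let $\varphi=0$ and $\alpha\ne\alpha_*$, and define $\epsilon_*$ with $c=\Gamma(\alpha,0)$. Fix $S,s>0$ and put
\be
\omega=\frac{\pi^2\epsilon_*}{2\alpha hS},\qquad \epsilon=\frac sS\,\epsilon_* .
\ee
For all large $\kappa$,
\be
\langle v\rangle=0\quad\hbox{if }\ s^3<S^3|\J(s)|,\qquad c\langle v\rangle>0\quad\hbox{if }\ s^3>S^3|\J(s)|,
\label{win}
\ee
uniformly on compact sets of $s$ where the strict inequality holds. For large $S$, the number of times that these cases alternate as $s$ increases is at least a positive constant times $S^{3/4}$.}

\medskip\noindent{\it Proof.} Here $\omega\to0$ and $\omega\ge F_0^{1/2}$ for large $\kappa$. By Eq.~(\ref{coef}), $\Gamma_h\to c$ and $g_1=-\pi f/(4\alpha)+O(h^2+\omega)$. Consequently
\[
q\xi=-s(\sin\omega t+\tfrac12\sin2\omega t)+o(1),
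\]
and $J\to\J(s)$. Since $\E=o(v_0)$, Eq.~(\ref{win}) follows from Theorem 2.

The phase $\sin\theta+\frac12\sin2\theta$ has two nondegenerate critical points, $\theta=\pm\pi/3$, with values $\pm3\sqrt3/4$. It also has a cubic critical point, $\theta=\pi$, with value zero. The method of stationary phase gives
\[
\J(s)=a_1s^{-1/3}+a_2s^{-1/2}\cos\Big(\frac{3\sqrt3}{4}s-\frac\pi4\Big)+O(s^{-2/3}),
\]
where $a_1=(2\pi)^{-1}\int_{\mathbb R}\cos(u^3/2)\,du>0$ and $a_2=2(3\sqrt3\pi)^{-1/2}$. Let $s_0=(a_1S^3)^{3/10}$. On the interval $|s/s_0-1|\le(3a_2/20a_1)s_0^{-1/6}$,
\[
\frac{s^3}{S^3|\J(s)|}-1=\frac{10}3\Big(\frac s{s_0}-1\Big)-\frac{a_2}{a_1}s_0^{-1/6}\cos\Big(\frac{3\sqrt3}{4}s-\frac\pi4\Big)+O(s_0^{-1/3}).
\]
The first term is at most half the amplitude of the second. The sign therefore alternates between consecutive extrema of the cosine. The length of the interval is proportional to $s_0^{5/6}$, that is, to $S^{3/4}$. \hfill$\square$
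\medskip

Thus, for suitable fixed $\kappa$ and $\omega$, raising the amplitude switches the transport on and off any prescribed number of times. In the windows with $\langle v\rangle=0$ the center remains bounded, by Theorem 1(iii). After the transient, $X-\xi$ varies by $O(v_0T)=o(h)$ in one period. The kink then sweeps back and forth over $3\sqrt3\,s/(4\pi)+o(1)$ sites, which is the motion characteristic of the rotating states.

The dependence on the damping is explicit at low frequencies. As $\omega\to0$ in Eq.~(\ref{thr}),
\be
\frac{\epsilon_*^3}{F_0}\to\frac{4}{3\,\big|\big(\pi^2/(32\alpha^2)-a\big)\cos\varphi\big|}.
\ee
The threshold grows with $\alpha$ up to $\alpha_*$, where its prefactor diverges. Beyond $\alpha_*$ the current is reversed. This reversal is missed if $a$ is set to zero.

Finally, the exponent $1/3$ is specific to the frequency ratio. Take $f=\cos m_1\omega t+\cos(m_2\omega t+\varphi)$, with $m_1,m_2$ coprime and $m=m_1+m_2$ odd. The recursion of Appendix A is then carried to order $m$, with $m\pi/(2m+2)<\rho<\pi/2$. The inequality $\epsilon\delta\le\epsilon^{m+1}+\delta^{(m+1)/m}$ gives the remainder $\E=\epsilon^{m+1}+e^{-\pi^2/h}$. Appendix B is unchanged, and in Theorem 2 one uses $\varsigma\epsilon^m\le\epsilon^{m+1}+\varsigma^{m+1}$.

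The even orders again vanish. A zero-frequency product of $j$ harmonics has net exponents $(km_2,-km_1)$. For odd $j$ the integer $k$ is odd, so $j\ge m$, and the drift is $\epsilon^m\re(\Gamma_he^{im_1\varphi})$. The proof of Corollary 1 now gives
\be
\epsilon_*=(v_0/|c|)^{1/(m_1+m_2)},\qquad c=\re(\Gamma e^{im_1\varphi}),
\ee
whenever $c\ne0$, with $\Gamma$ the new continuum coefficient. At $\omega=0$ this coefficient equals $2^{1-m}\binom m{m_1}$ times the coefficient of $F^m$ in Eq.~(\ref{vF}). The latter is a polynomial of degree exactly $m$ in $1/\alpha$, so $c\ne0$ is again generic.

\section{Conclusions}

We have proved that, near the continuous limit and for weak driving, the discrete sG kink obeys the one-coordinate equation (\ref{CC}). Its remainder is small compared with the sum of the ratchet drift and the PN velocity. The depinning threshold, the non-sinusoidal dependence on the phase and the rotating states, which the two-CC theory reproduces through numerical integration, are all consequences of the velocity law (\ref{law}). In particular, the threshold is proportional to the cube root of the PN force, and the windows beyond it are located by a generalized Bessel function.

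The results are asymptotic. We have not estimated $\kappa_0$ and $\epsilon_0$, so we do not claim quantitative accuracy at the values $\kappa\approx1$ used in the published simulations. Finite rings, the strongly discrete chaotic regime and the widths of the plateaux of nonzero velocity are not covered. A sharp threshold for the asymmetric double sG potential would require, in addition, the analogue of Eq.~(\ref{lobe}) for that potential.

\appendix

\section{Construction of the deformed kink}

Let $e_X$ be the sequence $K'(nh-X)=2\sech(nh-X)$, and let
\[
L_X=-\Delta_h+\cos K_X,\qquad \cos K=1-2\sech^2 .
\]
These objects are analytic for $|\im X|<\pi/2$. On every smaller strip, $(e_X,e_X)=8+O(h^2)$, and both $L_Xe_X$ and $\Delta_hK_X-\sin K_X$ are $O(h^2)$ in norm.

Fix $\rho=2\pi/5$ and $\rho<\rho'<\pi/2$. Derivatives in $X$ will be bounded by Cauchy's estimate. This shrinks the strip $|\im X|\le\rho'$ finitely many times, and we keep its half-width above $\rho$. If an analytic function of period $h$ is bounded by $M$ for $|\im X|\le\rho$, shifting the contour shows that its $n$th Fourier coefficient is at most $M\delta^{|n|}$, where
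\be
\delta=e^{-2\pi\rho/h},\qquad \delta^{4/3}\le e^{-\pi^2/h}.
\label{delta}
\ee

\noindent{\bf Lemma.} {\it Let $\mathcal Z$ be a compact subset of $\mathbb C\setminus(-\infty,-1]$. For small $h$, $|\im X|\le\rho'$ and $z\in\mathcal Z$, the system
\be
(L_X+z)u-\gamma e_X=R,\qquad (u,e_X)=\varrho
\label{border}
\ee
has a unique solution $(u,\gamma)\in\ell^2\times\mathbb C$. It satisfies $\|u\|_1+|\gamma|\le M(\|R\|+|\varrho|)$, with $M$ independent of $h$, $X$ and $z$.}

\medskip\noindent{\it Proof.} If the bound fails, there is a sequence $h\to0$ of solutions with $\|u\|_1+|\gamma|=1$ whose data tend to zero. By a lattice translation we may assume $0\le\re X\le h$. Along a subsequence $X$, $z$ and $\gamma$ converge, and the piecewise linear interpolants of $u$ converge weakly in $H^1(\mathbb R)$ and locally uniformly. With $y=x-X$ and $k^2=1+z$, $\re k>0$, the limit satisfies
\[
-u''+(k^2-2\sech^2y)u=\gamma K'(y),\qquad \int uK'(y)\,dx=0 .
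\]
Multiplying by $K'(y)$ and integrating gives $8\gamma=0$. Hence $u$ is a multiple of $e^{-ky}(k+\tanh y)$, the solution that decays as $x\to+\infty$. This function also decays as $x\to-\infty$ only if $k=1$. It is then proportional to $K'$, and the constraint forces $u=0$.

Along the subsequence, therefore, $\gamma\to0$ and $\|(1-\cos K_X)u\|\to0$. The equation gives $\|(-\Delta_h+1+z)u\|\to0$, and so $\|u\|_1\to0$ by Fourier transformation. This is a contradiction. The system is a compact perturbation of an invertible one, so the bound also implies solvability. \hfill$\square$
\medskip

The Lemma remains true if $\cos K_X$ is perturbed by a uniformly small sequence. The same proof applies to the continuum problem $h=0$.

For real $X$, take $\mathcal Z=[-1/2,1]$. The compression of $L_X$ to $e_X^\perp$ is self-adjoint, is bounded below by $-1$, and has no spectrum in $[-1,1/2]$. Thus it is at least $1/2$. Since $\|Dw\|^2\le(w,L_Xw)+\|w\|^2$, for real $w$ we obtain
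\be
(w,L_Xw)\ge\tfrac15\|w\|_1^2\qquad\hbox{if }(w,e_X)=0 .
\label{coer}
\ee

{\it Static profile.} The Lemma with $z=0$ and a contraction argument give a locally unique solution $Q(X)=K_X+u_0(X)$ of
\be
-\Delta_hQ+\sin Q=\gamma(X)e_X,\qquad (u_0,e_X)=0 .
\ee
It is analytic in the strip, with $\|u_0\|_1+|\gamma|=O(h^2)$. Uniqueness implies $Q_n(X+h)=Q_{n-1}(X)$ and $Q_{-n}(-X)=2\pi-Q_n(X)$. Hence $\gamma$ is odd and $h$-periodic. On the real axis,
\be
\gamma,\ \partial_X\gamma=O(\delta),\qquad \gamma=\gamma_*\sin qX+O(\delta^2),\qquad q=2\pi/h .
\ee
The energy $E(X)=h\sum_n[\frac12(DQ)_n^2+1-\cos Q_n]$ satisfies $E'=\gamma\,(e_X,\partial_XQ)=-\gamma[8+O(h^2)]$. Therefore
\be
E(0)-E(h/2)=\frac{8h}{\pi}\gamma_*[1+O(h^2)]+O(\delta^2).
\label{dE}
\ee

Static kinks are homoclinic orbits, modulo $2\pi$, of the standard map $\phi_{n+1}-2\phi_n+\phi_{n-1}=h^2\sin\phi_n$. We use the following published result~\cite{Gelfreich,FS}. For small $h$ this map has two primary homoclinic orbits, with the symmetries $\phi_{-n}=2\pi-\phi_n$ and $\phi_{1-n}=2\pi-\phi_n$. They differ from $K_0$ and $K_{h/2}$, respectively, by $o(1)$ uniformly in $n$. The lobe between them has area
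\be
\mathcal A=\frac{2\Theta}{\pi}\,e^{-\pi^2/\bar h}\,[1+O(h^2)].
\label{lobe}
\ee
This area equals the difference of the actions of the two orbits~\cite{MMP}.

These orbits are $Q(0)$ and $Q(h/2)$. Indeed, $\gamma(0)=\gamma(h/2)=0$. The difference $w$ between an orbit and the corresponding $Q(X)$ is odd about $X$, so $(w,e_X)=0$. It also satisfies $\|L_Xw\|=o(1)\|w\|$, and the Lemma gives $w=0$. The action is $hE$, so $\mathcal A=h|E(0)-E(h/2)|$. Comparing Eqs.~(\ref{dE}) and (\ref{lobe}) yields
\be
g_0(X):=\gamma(X)/\alpha=\pm v_0\sin qX+O(e^{-\pi^2/h}).
\label{g0}
\ee

{\it Driven profile.} Put
\[
\Phi(X,t)=Q(X)+\sum_{j=1}^3\epsilon^ju_j(X,t),\qquad g(t)=\sum_{j=1}^3\epsilon^jg_j(t),\qquad \D=\partial_t+g\,\partial_X .
\]
We require
\be
\D^2\Phi+\alpha\D\Phi-\Delta_h\Phi+\sin(\Phi+b)-\sin b
=\Big[\gamma(X)+\sum_{j=1}^3\epsilon^j\gamma_j(X,t)\Big]e_X+O(\epsilon^4).
\label{inv}
\ee
We impose two conditions: $(u_j+b_j,e_X)=0$, where $b_2=0$, and each $\gamma_j$ has zero mean over a period in $X$. At order $j$,
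\be
(\partial_t^2+\alpha\partial_t-\Delta_h+\cos Q)u_j-\gamma_je_X=R_j-(\dot g_j+\alpha g_j)\partial_XQ .
\label{rec}
\ee
Here $R_j$ is a polynomial in $\sin Q$, $\cos Q$, $\partial_X^2Q$, the $b_i$, and the lower-order unknowns and their $X$ and $t$ derivatives. Every term can be written with a factor $\sin Q$, $\cos Q-1$, $\partial_X^2Q$, or some $u_i$ or derivative of it. By induction, $R_j$ is uniformly bounded in $\ell^2$, analytic in $X$, covariant under lattice shifts, and a trigonometric polynomial of degree at most $2j$ in $\omega t$.

For the harmonic $e^{in\omega t}$, Eq.~(\ref{rec}) is the system (\ref{border}) with $z=i\alpha n\omega-n^2\omega^2$ and $\cos K_X$ replaced by $\cos Q$. These values of $z$ lie in an admissible compact set that includes $\omega=0$. The corresponding component of the multiplier is
\[
\gamma_{j,n}(X)=A_{j,n}(X)-(\alpha+in\omega)\,g_{j,n}\,B_n(X),
\]
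where $A_{j,n}$ is the multiplier for the data $(R_{j,n},-(b_{j,n},e_X))$ and $B_n$ is that for $(\partial_XQ,0)$. Both are bounded, analytic and $h$-periodic. The data $(-e_X,0)$ have the solution $u=0$, $\gamma=1$, so $B_n=1+O(h^2)$. The zero-mean condition thus determines a unique, uniformly bounded $g_{j,n}$, and the Lemma then determines $u_j$. By uniqueness, the resulting functions are real for real $X$.

Taylor's formula gives the remainder in Eq.~(\ref{inv}), uniformly in the norm $\|\cdot\|$. Since the $\gamma_j$ have zero mean, $\gamma_j=O(\delta)$ for real $X$.

The transformation $\Phi_n(X)\to2\pi-\Phi_{-n}(-X)$, $g\to-g$, $\epsilon\to-\epsilon$, together with the corresponding reflection of the multipliers, preserves this problem. Hence $g_2=0$. The coefficient $g_j$ is a form of degree $j$ in the four Fourier components of $f$. It follows that $\langle g_1\rangle=0$. Only the triples of harmonics $(1,1,-2)$ and $(-1,-1,2)$ contribute to $\langle g_3\rangle$, so $\langle g_3\rangle=\re(\Gamma_he^{i\varphi})$.

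The same recursion can be solved at $h=0$. There $Q=K$, and translation invariance makes the multipliers independent of $X$, so that $\gamma=\gamma_j=0$. By elliptic regularity, the continuum $u_j$ lie in every Sobolev space, uniformly in the strip. Sampling them on the lattice produces errors $O(h^2)$ in the Laplacian and in the constraints. Induction with the Lemma and Cauchy's estimate shows that the lattice $u_j$ and $g_j$ differ from the continuum ones by $O(h^2)$. Together with Appendix C, this proves Eq.~(\ref{coef}).

{\it Residual.} From now on $X$ is real. Set $G=g(t)+g_0(X)$, $\D_1=\partial_t+G\partial_X$ and $\Psi=\D_1\Phi$, and define
\[
r=\D_1\Psi+\alpha\Psi-\Delta_h\Phi+\sin(\Phi+b)-\sin b .
\]
Since $g$ and $\partial_t\Phi$ are $O(\epsilon)$, while $g_0$ and $\partial_Xg_0$ are $O(\delta)$,
\[
\D_1^2\Phi-\D^2\Phi=\D(g_0\partial_X\Phi)+g_0\partial_X\D\Phi+g_0\partial_X(g_0\partial_X\Phi)=O(\epsilon\delta+\delta^2).
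\]
The additional damping term is $\alpha g_0\partial_X\Phi=-\gamma e_X+O(h^2|\gamma|+\epsilon\delta)$, and it cancels $\gamma e_X$ in Eq.~(\ref{inv}). Using $\epsilon\delta\le\epsilon^4+\delta^{4/3}$ and Eqs.~(\ref{delta}) and (\ref{g0}), we conclude that
\be
\|r\|=O(\epsilon^4+\epsilon\delta+\delta^2+h^2|\gamma|)=O(\E).
\label{res}
\ee

\section{Attraction and existence of the velocity}

{\it An energy inequality.} For $W=(w,y)$ let $\|W\|^2=\|w\|_1^2+\|y\|^2$. Suppose that
\be
\dot w=y+f_1,\qquad \dot y=-\alpha y-L_Xw+f_2,\qquad (y+\alpha w,e_X)=0,
\label{lin}
\ee
and define $H=\frac12\|y\|^2+\frac12\|y+\alpha w\|^2+(w,L_Xw)$. The constraint bounds the component of $w$ along $e_X$ by a multiple of $\|y\|$. By Eq.~(\ref{coer}) and $L_Xe_X=O(h^2)$, both $H$ and $\|y\|^2+(w,L_Xw)$ are uniformly equivalent to $\|W\|^2$ for small $h$. Differentiation gives
\[
\dot H=-\alpha\big[\|y\|^2+(w,L_Xw)\big]+(y,f_2)+(y+\alpha w,f_2+\alpha f_1)+2(L_Xw,f_1)+\dot X\,(w,(\partial_XL_X)w).
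\]
Hence there is $\nu>0$ such that, for small $|\dot X|$,
\be
\dot H\le-4\nu H+M\sqrt H\,(\|f_1\|_1+\|f_2\|).
\label{H}
\ee

{\it Parts (i) and (ii).} Equation (\ref{sG}) for $\phi-b-K_{X_0}$ is a globally Lipschitz differential equation in $\ell^2$, so its solutions are global. Write
\[
\phi=b+\Phi(X,t)+w,\qquad \dot\phi=\dot b+\Psi(X,t)+y,
\]
and define $X(t)$ by $(y+\alpha w,e_X)=0$. Let $\eta=h^2+\epsilon+\|W\|$. The $X$ derivative of this condition is $8\alpha+O(\eta)$. The implicit function theorem therefore provides a $C^1$ center as long as $\eta$ is small, and initially $\eta=O(r_0+h^2+\epsilon)$.

With $\mu=\dot X-G$, the pair $W$ satisfies Eq.~(\ref{lin}) with
\[
f_1=-\mu\,\partial_X\Phi,\qquad f_2=N-r-\mu\,\partial_X\Psi .
\]
Here $N=w\cos K_X-\sin(\Phi+b+w)+\sin(\Phi+b)$, so $\|N\|=O(\eta\|w\|)$. Differentiating the constraint in time gives
\[
\mu\,[8\alpha+O(\eta)]=(w,L_Xe_X)+(r-N,e_X)-G\,(y+\alpha w,\partial_Xe_X).
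\]
By Eq.~(\ref{res}), $\mu=O(\eta\|W\|+\E)$, and in particular $\dot X=O(\eta)$. For small $\eta$, Eq.~(\ref{H}) then yields $\dot H\le-2\nu H+O(\E^2)$. Thus
\be
\|W(t)\|=O\big(e^{-\nu t}\|W(0)\|+\E\big).
\ee
If $r_0$, $\epsilon_0$ and $1/\kappa_0$ are small, this bound keeps $\eta$ small, and by continuation it holds for all $t\ge0$. This proves (i). The bound on $\mu$ and Eq.~(\ref{g0}) prove (ii).

{\it Part (iii).} Fix a small $d>0$, and decrease $r_0$, $\epsilon_0$ and $1/\kappa_0$ so that $\eta\le d^2$ at all times. Let $\phi^1,\phi^2$ be two solutions with this property, and let $X_1,X_2$ be their centers. We claim that $X_1-X_2$ cannot pass from $d$ to $-d$.

While $|X_1-X_2|\le d$, the difference $\chi=\phi^1-\phi^2$ obeys
\[
\ddot\chi+\alpha\dot\chi+L_{X_1}\chi=\tilde N,\qquad \|\tilde N\|=O(d\|\chi\|).
\]
Write $e=e_{X_1}$ and define
\[
\sigma=-\frac{(\dot\chi+\alpha\chi,e)}{\alpha(e,e)},\qquad w=\chi+\sigma e,\qquad y=\dot\chi .
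\]
This pair satisfies Eq.~(\ref{lin}) with $f_1=\dot\sigma e+\sigma\dot X_1\partial_Xe$ and $f_2=\sigma L_{X_1}e+\tilde N$. Since $L_{X_1}e$ and $\dot X_1$ are $O(d^2)$, the quantities $|\dot\sigma|$, $\|f_1\|_1$ and $\|f_2\|$ are all $O(d)(|\sigma|+\sqrt H)$. By Eq.~(\ref{H}),
\[
\frac{d}{dt}(\sigma^2-H)\ge4\nu H-O(d)(\sigma^2+H)\ge-O(d)\,(\sigma^2-H)
\]
whenever $\sigma^2\ge H$, provided $d$ is small. The cone $\sigma^2>H$ is therefore forward invariant.

When $X_1-X_2=\pm d$, we have $\chi=\mp de+O(d^2)$ and $\dot\chi=O(d^2)$. Hence $\sigma=\pm d+O(d^2)$ and $\sqrt H=O(d^2)$, so the pair lies in the cone. A passage from $d$ to $-d$ would require $\sigma$ to change sign inside the cone, which is impossible. This proves the claim.

Lattice translates of solutions are solutions. Translating $\phi^2$ so that the initial separation lies in $[d,d+h)$, and then exchanging the two solutions, we obtain
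\be
\big|[X_1(t)-X_1(0)]-[X_2(t)-X_2(0)]\big|\le2d+h\le1 .
\label{order}
\ee
Now take $\phi^2(t)=\phi^1(t+kT)$. The displacements $x_k=X_1(kT)-X_1(0)$ satisfy $|x_{k+l}-x_k-x_l|\le1$. By subadditivity, $x_k/(kT)$ has a limit $\langle v\rangle$, and $|x_k-\langle v\rangle kT|\le1$. Since $\dot X_1$ is bounded, $X_1(t)/t$ has the same limit. By Eq.~(\ref{order}), it is common to all the solutions. This completes the proof of Theorem 1.

\section{The ratchet coefficient}

At $h=0$ we use the comoving variable, again denoted by $x$, and set $U_j=u_j+b_j$. The constraints read $\int K'U_j\,dx=0$. With primes for $x$ derivatives, the full profile $U=K+\sum_j\epsilon^jU_j$ satisfies, to third order,
\[
\ddot U+\alpha\dot U-(\dot g+\alpha g)U'-2g\dot U'-(1-g^2)U''+\sin U=\epsilon f .
\]
Projection on $K'$ at first order gives $\dot g_1^0+\alpha g_1^0=-\pi f/4$. With $\mathcal L=\partial_t^2+\alpha\partial_t-\partial_x^2+\cos K$, the first two corrections are the bounded periodic solutions of
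\begin{align}
\mathcal LU_1&=\Big(1-\frac\pi4K'\Big)f,\\
\mathcal LU_2&=-\frac\pi4fU_1'+2g_1^0\dot U_1'+\Big[\frac12U_1^2-(g_1^0)^2\Big]K''.
\end{align}
Projecting the third order on $K'$ and averaging, we find
\be
\re(\Gamma e^{i\varphi})=-\frac1{8\alpha}\Big\langle\int K'\Big[-\frac\pi4fU_2'+2g_1^0\dot U_2'-(g_1^0)^2U_1''+K''U_1U_2+\frac16U_1^3\cos K\Big]dx\Big\rangle .
\label{Gamma}
\ee
Each harmonic of $U_1$ and $U_2$ is obtained by quadratures from the solutions $e^{\mp kx}(k\pm\tanh x)$, with reduction of order when $k=1$. The solution operator of Eq.~(\ref{border}) is analytic in $z$, and $\alpha+in\omega\ne0$. Therefore $\Gamma$ is real-analytic for all real $\omega$.

At $\omega=0$ the phase $\omega t$ becomes a parameter, and the recursion is the expansion of a kink moving under the constant force $F=\epsilon f$. If its velocity is $v=v_1F+v_3F^3+\cdots$, then $g_3=v_3f^3$. Since $\langle f^3\rangle=\frac34\cos\varphi$, we have $\Gamma(\alpha,0)=\frac34v_3$.

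To find $v_3$, write the moving kink as $\arcsin F+\vartheta$, where $\vartheta$ is a function of the Lorentz-contracted coordinate. Its slope $P(\vartheta)$ satisfies
\be
PP_\vartheta+\beta P=\sqrt{1-F^2}\,\sin\vartheta-F(1-\cos\vartheta),\qquad P(0)=P(2\pi)=0,
\label{P}
\ee
where
\be
v=\beta/\sqrt{\alpha^2+\beta^2}.
\label{vF}
\ee
The saddle connection is unfolded transversally by $\beta$, because the corresponding Melnikov integral is $\int K'^2dx=8$. Hence $\beta$ and $P$ are analytic in $F$, and they do not depend on $\alpha$. Integration of Eq.~(\ref{P}) gives $\beta\int_0^{2\pi}P\,d\vartheta=-2\pi F$.

Put $P=P_0+FP_1+F^2P_2+\cdots$ and $\vartheta=K(x)$. Then $P_0=K'$ and
\[
P_0P_1=\pi-K+K''+\pi\tanh x .
\]
This function is odd, so $\beta$ has no quadratic term. The next order gives
\[
P_0P_2=-\frac12P_1^2+\frac\pi4\int_{-\infty}^xP_0P_1\,dx'-\sech^2x .
\]
Consequently $\beta=-\frac\pi4F(1+aF^2+\cdots)$, with
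\be
8a=-\int P_0P_2\,dx=2+\frac12\int P_1^2\,dx+\frac\pi4\int xP_0P_1\,dx .
\label{8a}
\ee
Integration by parts, with $\int x^2\sech x\,dx=\pi^3/4$ and $\int x^2\sech^2x\,dx=\pi^2/6$, gives
\[
\int xP_0P_1\,dx=\frac{\pi^3}{6}-2\pi .
\]
Direct differentiation shows that $P_1''-P_1=-(\tanh x)''$. By Parseval's identity,
\[
\int P_1^2\,dx=\frac\pi2\int_{\mathbb R}\frac{k^4\,dk}{(1+k^2)^2\sinh^2(\pi k/2)} .
\]
We move the contour to $\im k=2n+1$ and let $n\to\infty$. The shifted integral tends to $-4/\pi$. The residue at $k=i$ is $-3i/4$, and that at $k=2in$ is $128in^3/[\pi^2(4n^2-1)^3]$. Partial fractions give $64\sum_{n\ge1}n^3/(4n^2-1)^3=\frac74\zeta(3)+\frac12$. Thus
\[
\int P_1^2\,dx=\frac{3\pi^2}4-3-\frac72\zeta(3).
\]
Equation (\ref{8a}) now gives the stated value of $a$, and Eq.~(\ref{vF}) gives $v_3=\frac{\pi}{4\alpha}\big(\frac{\pi^2}{32\alpha^2}-a\big)$. This proves Eq.~(\ref{G0}).

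\end{document}
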